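\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[thm]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def \E{\mathbb{E}}
\def \P{\mathbb{P}}
\def \var{\mathrm{Var}}
\def \z{\boldsymbol{z}}
\def \tb{\bar{\tau}_{.j}}
\def \tbh{\widehat{\bar{\tau}}_{.j}}

\title{Exact causal inference for a single effect in a $2^K$ factorial design without additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite-sample valid test is obtained for the hypothesis that one factorial effect, such as an interaction, is zero or at most a given value for every unit. Its validity rests on randomization alone. The other effects may vary arbitrarily across units, and no bound on the outcomes is needed. The test reflects the largest of a set of block contrasts and then applies the Bayesian bootstrap. The resulting confidence limits agree with Neyman's to first order, and with two or more factors no valid test has greater local power at regular populations. A version covers unreplicated designs. When the number of factors $K$ grows and errors are normal, exact inference for an effect averaged over all other factors undergoes a transition at $K2^K$ replications: above this order it loses no local power, and below it no valid test has any.
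\end{abstract}

{\small \textbf{\emph{Keywords:} Factorial Designs, Interaction, Potential Outcomes, Randomization Test, Bayesian Bootstrap.}}

\section{Introduction}

Factorial experiments are run in order to learn how treatments act together (Fisher 1935). Dasgupta, Pillai and Rubin (2012), henceforth DPR, defined each of the $2^K-1$ factorial effects separately for every experimental unit, and developed Neymanian, Fisherian and Bayesian inference for them. Their aim was to free the analysis from the linear model, and in particular from additivity, the assumption that all units respond to the treatments in the same way.

For inference that is valid in finite samples, this aim has not been met. The available methods have the following shortcomings.
\begin{enumerate}
\item A Fisher randomization test of one effect requires values for the other $2^K-2$ effects, for every unit. It cannot test whether two factors interact if their main effects vary across units in an unknown way.
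\item Neymanian inference allows such variation but is approximate, and the error need not vanish in large experiments. In Section \ref{sec:example} no unit has any interaction, yet the usual 5\% tests find one with probability tending to at least $0.237$.
\item Finite-sample intervals for average effects require known bounds on the outcomes.
\end{enumerate}
The first difficulty appears to be intrinsic. Randomization tests work by filling in missing potential outcomes. The hypothesis of no interaction gives one linear equation among four potential outcomes of a unit, of which one is observed, so it determines none of the other three.

In this article we show that imputation is unnecessary. We establish four results.
\begin{enumerate}
\item[(i)] There is an explicit test, with no tuning constant, whose level is at most $\alpha$ in every finite population in which the effect of interest is at most $t$ for all units (Theorem \ref{thm:exact}). If that effect is constant, inversion gives an exact confidence interval, whatever the other effects may be.
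\item[(ii)] The confidence limits coincide with Neyman's to first order (Theorem \ref{thm:neyman}). They are therefore also asymptotically valid for the average effect.
\item[(iii)] For $K\ge2$ the test is asymptotically most powerful against all local alternatives to a regular population (Theorem \ref{thm:optimal}). In contrast with the case $K=1$, rank methods cannot improve on it.
\item[(iv)] When $K$ grows, the number of units needed for exact inference at the usual $N^{-1/2}$ precision is of order $K4^K$ under normal errors (Theorem \ref{thm:many}).
\end{enumerate}
Throughout, ``exact'' means that the error probability is at most the nominal level at every sample size.

Section \ref{sec:review} reviews related work, and Section \ref{sec:frame} sets out the hypotheses and the assignment mechanism. Results (i)--(iv) occupy Sections \ref{sec:fisher}--\ref{sec:many}. An example follows in Section \ref{sec:example}, and Section \ref{sec:conclude} discusses extensions and limitations. All proofs are in the Appendix.

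\section{A brief review of exact tests for factorial effects} \label{sec:review}

The literature on permutation tests has long regarded interactions as lacking an exact test (Edgington 1995; Anderson and ter Braak 2003). Synchronized permutations (Salmaso 2003) provide one for balanced designs, but under an additive model with exchangeable errors. The tests of Loughin and Noble (1997) and the Fisherian intervals of DPR also assume additivity. Studentized randomization tests (Ding and Dasgupta 2018; Wu and Ding 2021) are exact under a fully specified sharp null and asymptotically valid for average effects. Conditional randomization tests (Athey, Eckles and Imbens 2018; Basse, Feller and Toulis 2019) handle null hypotheses that determine some of the missing outcomes.

The closest work is that of Caughey, Dafoe, Li and Miratrix (2023). They showed that, with two treatments, many randomization tests of a constant effect remain exact for the hypothesis that no unit's effect exceeds that constant. We study the same kind of hypothesis for a contrast of four or more treatments. Their argument imputes outcomes at the boundary of the hypothesis, which is no longer possible here.

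For average effects, finite-sample intervals exist for binary outcomes (Rigdon and Hudgens 2015) and for outcomes with known bounds (Sandoval et al.\ 2026; Freidling 2026). Some restriction of this kind is unavoidable, for the reason given by Bahadur and Savage (1956). A single potential outcome can move the average effect arbitrarily far, and it goes unobserved with probability $1-2^{-K}$.

Our construction borrows three ideas. The representation of complete randomization by random blocks is used by Sandoval et al.\ (2026), among others. An asymmetric truncation in our proof is the dual function used by Embrechts and Puccetti (2006) to bound sums with given marginals. The calibration uses Rubin's (1981) Bayesian bootstrap through the following inequality, conjectured by Gaffke (2005) and proved by Vlassis and Thomas (2026, Theorem 1).

\begin{lemma}[Vlassis and Thomas] \label{lem:VT}
Let $E_0,E_1,\ldots$ be independent standard exponential variables, and for $y\in[0,\infty)^k$ put $G(y)=\P\{\sum_{b=1}^k(y_b-1)E_b\le E_0\}$. If $\xi_1,\ldots,\xi_k$ are independent and nonnegative with $\E\xi_b\le1$ for each $b$, then $\P\{G(\xi)\le\alpha\}\le\alpha$ for all $\alpha\in[0,1]$.
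\end{lemma}

Lemma \ref{lem:VT} needs a known lower bound on the variables. The new step in our test is to let the randomization supply this bound from the data.

\section{Unit-level hypotheses in $2^K$ factorial designs} \label{sec:frame}

\subsection{Factorial effects for a finite population}

We follow the notation of DPR. There are $J=2^K$ treatment combinations $\z\in\{-1,1\}^K$ and $N=rJ$ units, where $r\ge1$. Unit $i$ has real potential outcomes $Y_i(\z)$, and the $N\times J$ array of them is called the science. Fix a factorial effect $j$ involving the nonempty set of factors $I$, and let $g_j(\z)=\prod_{k\in I}z_k$. The unit-level and average effects are
\[
\tau_{ij}=\frac2J\sum_{\z}g_j(\z)Y_i(\z),\qquad \tb=\frac1N\sum_{i=1}^N\tau_{ij}.
\]
We write $\bar Y(\z)$ and $S^2(\z)$ for the mean and the variance (divisor $N-1$) of the $Y_i(\z)$.

It is useful to allow some of the other factors to be held fixed instead of averaged over. Choose a set of factors $A\supseteq I$ and put $m=2^{|A|}$. A \emph{face} is a set of $m$ treatment combinations obtained by fixing the levels of all factors outside $A$. The effect for unit $i$ on the face $F$ is
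\[
\tau_i(F)=\frac2m\sum_{\z\in F}g_j(\z)Y_i(\z).
\]
Its average over faces is $\tau_{ij}$. Let $\tau_{\max}$ and $\tau_{\min}$ be the largest and smallest of the $\tau_i(F)$. The hypothesis to be tested is
\[
H(t):\qquad \tau_i(F)\le t\quad\mbox{for all units $i$ and all faces $F$}.
\]

\textbf{Example}: If $A$ contains all factors, there is one face and $H(t)$ says that $\tau_{ij}\le t$ for all $i$. If $A=I=\{1,2\}$, then $m=4$ for every $K$. In that case $\tau_{\min}=\tau_{\max}=0$ says that factors 1 and 2 do not interact for any unit at any levels of the other factors. The main effects are unrestricted in both cases.

\subsection{Assignment mechanism and block contrasts}

The design is completely randomized with $r$ units per treatment combination. Let $\z_i$ be the treatment of unit $i$ and $Y_i^{\mathrm{obs}}=Y_i(\z_i)$. Within each treatment group, number the units $1,\ldots,r$ at random, independently across groups. A \emph{block} consists of the $m$ units whose treatments lie in a given face and who carry a given number. There are $n=N/m$ blocks, with contrasts
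\[
X_b=\frac2m\sum_{i\in b}g_j(\z_i)Y_i^{\mathrm{obs}},\qquad b=1,\ldots,n.
\]
The average of the $X_b$ is the usual unbiased estimator $\tbh$.

\begin{lemma} \label{lem:blocks}
There is a function of the randomization such that, conditionally on it, $X_1,\ldots,X_n$ are independent, each $X_b$ is uniformly distributed on a list of $m$ numbers, and each has mean in $[\tau_{\min},\tau_{\max}]$.
\end{lemma}

The lists depend on unobserved outcomes, and their entries may be of any size. We use only the fact that no entry has probability less than $1/m$.

\section{Fisherian inference without additivity} \label{sec:fisher}

For $x\in\mathbb R^n$ let $c=\max_b x_b$, and let $b^*$ be the first index at which $c$ is attained. If $c\le0$, put $p_m(x)=1$. If $c>0$, put
\begin{equation} \label{eq:p}
p_m(x)=\P\Big\{\sum_{b\ne b^*}E_b\,x_b-(m-1)\,c\,E_{b^*}\le0\Big\},
\end{equation}
where the $E_b$ are independent standard exponential variables. In words, replace the largest observation $c$ by $-(m-1)c$, and compute the Bayesian bootstrap probability that the mean is not positive.

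\begin{thm} \label{thm:reflect}
Let $m\ge2$. Suppose that $X_1,\ldots,X_n$ are independent, that $\E X_b\le0$, and that each $X_b$ takes each of its possible values with probability at least $1/m$. Then $\P\{p_m(X)\le\alpha\}\le\alpha$ for all $\alpha\in(0,1)$.
\end{thm}

For the factorial experiment define
\[
p(t)=p_m(X_1-t,\ldots,X_n-t),\qquad L_\alpha=\inf\{t:p(t)>\alpha\}.
\]
Let $U_\alpha$ be the negative of the limit $L_\alpha$ computed from $-X_1,\ldots,-X_n$.

\begin{thm} \label{thm:exact}
For every $K$, $r$, $A$ and $\alpha\in(0,1)$, and for every science,
\[
\P\{p(t)\le\alpha\}\le\alpha\quad\mbox{whenever $H(t)$ holds}.
\]
Consequently $\P(L_\alpha\le\tau_{\max})\ge1-\alpha$ and $\P(U_\alpha\ge\tau_{\min})\ge1-\alpha$.
\end{thm}

\begin{cor} \label{cor:ci}
If all the $\tau_i(F)$ are equal, then $[L_{\alpha/2},U_{\alpha/2}]$ contains $\tb$ with probability at least $1-\alpha$.
\end{cor}

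Corollary \ref{cor:ci} is a Fisherian interval for one effect that involves neither the values nor the constancy of any effect outside the hypothesis.

\begin{remark}
The limits have a posterior form. Let $(D_1,\ldots,D_n)$ be uniform on the simplex, let $M=\max_bX_b$, and set
\begin{equation} \label{eq:theta}
\Theta=M-\frac{\sum_bD_b(M-X_b)}{1-mD_{b^*}}
\end{equation}
when $mD_{b^*}<1$, and $\Theta=-\infty$ otherwise. For $t<M$, the event in \eqref{eq:p} rearranges to $(1-mD_{b^*})(M-t)\le\sum_bD_b(M-X_b)$. Hence $p(t)=\P(\Theta\le t\mid X)$ for all $t$. In particular $p(t)$ is nondecreasing, and $L_\alpha$ is an $\alpha$-quantile of $\Theta$. With the denominator replaced by one, \eqref{eq:theta} is the ordinary Bayesian bootstrap draw of the mean.

Simulation does not affect exactness. If $R$ of $B$ independent draws of $\Theta$ are at most $t$, then $(R+1)/(B+1)$ is a valid $p$-value. Indeed $R$ is binomial given $p(t)$, and it would be uniform on $\{0,\ldots,B\}$ if $p(t)$ were uniform.
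\end{remark}

\begin{remark}
When $r=1$ the test is a function of the data. When $r>1$ it also depends on the random numbering, which can be drawn with the design. To remove this dependence, fix $\gamma\in(0,1)$ and reject when at least a fraction $1-\gamma$ of all numberings give $p(t)\le(1-\gamma)\alpha$. By Markov's inequality this test also has level $\alpha$.
\end{remark}

\section{Agreement with Neymanian inference} \label{sec:neyman}

Let $\bar\tau(F)$ be the average of $\tau_i(F)$ over units, and let $\omega^2$ be the average over faces of $\{\bar\tau(F)-\tb\}^2$. Define
\[
\sigma^2=\frac1J\sum_{\z}S^2(\z),\qquad v^2=\frac{4\sigma^2+m\omega^2}{N}.
\]
DPR showed that $\var(\tbh)=4\sigma^2/N-S_j^2/N$, where $S_j^2$ is the variance of the $\tau_{ij}$, and that Neyman's variance estimator has expectation $4\sigma^2/N$. When $A$ contains all factors, $\omega=0$ and $v^2$ is exactly this expectation. Write $z_\alpha$ for the upper $\alpha$ point of the standard normal distribution.

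\begin{thm} \label{thm:neyman}
Let $m$ be fixed and $N\to\infty$, with $r$, $K$ or both growing. Suppose that
\begin{equation} \label{eq:lind}
\frac{\max_{i,\z}\{Y_i(\z)-\bar Y(\z)\}^2+\max_F\{\bar\tau(F)-\tb\}^2}{N(\sigma^2+\omega^2)}\longrightarrow0.
\end{equation}
Then
\[
L_\alpha=\tbh-\{z_\alpha+o_P(1)\}\,v,\qquad U_\alpha=\tbh+\{z_\alpha+o_P(1)\}\,v.
\]
\end{thm}

With one face, \eqref{eq:lind} is the usual requirement of finite-population asymptotics that no single unit dominate (Li and Ding 2017).

\begin{cor} \label{cor:weak}
Under the conditions of Theorem \ref{thm:neyman}, $\liminf\P(L_{\alpha/2}\le\tb\le U_{\alpha/2})\ge1-\alpha$, whether or not the effect is constant.
\end{cor}

DPR found their Fisherian intervals wider than the Neymanian ones in an example, and left the comparison open; Ding (2017) later compared the two tests under sharp nulls. Theorem \ref{thm:neyman} shows that a Fisherian interval can match Neyman's to first order even after additivity is dropped.

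The theorem also covers unreplicated designs, in which Neyman's variance estimator does not exist. Take $r=1$ and $A=I$. If the average effect is the same on every face, the interval is exact in the sense of Theorem \ref{thm:exact}, and it has the length one would obtain by knowing $\sigma^2$. The effects that do not involve all the factors in $I$ may all be large, so no sparsity is required of them. In general, $m\omega^2/N$ is the familiar bias of variance estimators that group treatment combinations (Shi and Ding 2022).

\section{Optimality} \label{sec:optimal}

A unit-level hypothesis is much stronger than the corresponding hypothesis about the average, so one might hope to test it with more power. With two treatments this is so. Wilcoxon's test is exact for $H(0)$ (Caughey et al.\ 2023) and can be far more powerful than Neyman's test. We now show that the advantage disappears when $m\ge4$.

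Call $g_j(\z)Y_i(\z)$ a \emph{signed outcome}, and index the $m$ positions in a face by $a$. Let $P_0$ be a distribution on the hyperplane $\{y\in\mathbb R^m:\sum_ay_a=0\}$ with finite second moments and with a positive density relative to Lebesgue measure on that hyperplane. We call such a $P_0$ \emph{regular}. Let $f_a$ be its marginal densities and $\sigma_0^2$ the average of their variances.

A \emph{local alternative} is a random science with independent, identically distributed rows in which every signed outcome in position $a$ has a density $f_{a,N}$ satisfying
\[
\int\Big\{\sqrt N\big(f_{a,N}^{1/2}-f_a^{1/2}\big)-\tfrac12s_af_a^{1/2}\Big\}^2\longrightarrow0
\]
for some score $s_a\in L^2(f_a)$. The dependence within a row is arbitrary. Put
\[
\delta=\frac2m\sum_a\int y\,s_a(y)f_a(y)\,dy .
\]
For location shifts, $\delta/\sqrt N$ is the size of the effect. Power refers to probability over both the science and the randomization.

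\begin{thm} \label{thm:optimal}
Let $m\ge4$ be fixed and $N\to\infty$. Consider any local alternative to a regular $P_0$ with $\delta\ge0$.
\begin{enumerate}
\item[(a)] The test that rejects when $p(0)\le\alpha$ has power tending to $\Phi\{\delta/(2\sigma_0)-z_\alpha\}$.
\item[(b)] Suppose a sequence of tests has level $\alpha+o(1)$ uniformly over the sciences in which all $\tau_i(F)=0$. Then the upper limit of its power is at most $\Phi\{\delta/(2\sigma_0)-z_\alpha\}$.
\end{enumerate}
\end{thm}

The theorem applies in particular when the data look perfectly additive.

\begin{cor} \label{cor:additive}
Let $Y_i(\z)=\mu(\z)+\varepsilon_i+g_j(\z)\delta/(2\sqrt N)$ with $\delta\ge0$, where $\mu$ has zero effect on every face. Suppose the $\varepsilon_i$ are independent with a common positive density of finite variance $\sigma_0^2$ and finite Fisher information $\mathcal I$. Then both conclusions of Theorem \ref{thm:optimal} hold.
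\end{cor}

If additivity with a known error density could be assumed, the best attainable power would be $\Phi(\delta\sqrt{\mathcal I}/2-z_\alpha)$. The cost of not assuming it is therefore exactly a factor $\sigma_0^2\mathcal I$ in sample size, which equals one for normal errors.

\section{Designs with many factors} \label{sec:many}

In the linear model every effect is estimated with variance $4\sigma^2/N$, however many factors are present. Theorem \ref{thm:neyman} preserves this property for hypotheses on faces of fixed size. The situation differs for the effect $\tau_{ij}$ itself, which averages over all $J$ treatment combinations. One unobserved outcome of a unit can then offset $J-1$ others.

In this section $A$ contains all factors and $K$ may grow. The block test is wasteful for large $m$, because it applies the factor $m-1$ to a contrast of $m$ units. The following variant applies it to single units.
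\begin{enumerate}
\item Use the units numbered at most $r_0=\lfloor r^{1/2}\rfloor$ as a pilot sample, with group means $\bar Y^0(\z)$. Put
\[
d(\z)=g_j(\z)\bar Y^0(\z)-J^{-1}\sum_{\z'}g_j(\z')\bar Y^0(\z').
\]
\item Draw $n'=J\lfloor r-r^{2/3}\rfloor$ treatment combinations independently and uniformly. For each draw $\z$, take the lowest-numbered unused unit outside the pilot sample that received $\z$, and record $g_j(\z)Y_i^{\mathrm{obs}}-d(\z)$.
\item Reject $H(0)$ if $n'\ge1$, no group runs out of units, and $p_J$ of the recorded values is at most $\alpha$.
\end{enumerate}

\begin{thm} \label{thm:many}
The test just described has level $\alpha$ for every science satisfying $H(0)$. Now let $N\to\infty$ and $Y_i(\z)=\mu(\z)+\varepsilon_i$, where the $\varepsilon_i$ are independent standard normal and $\mu$ is any surface whose $j$th effect is $\delta/\sqrt N$, with $\delta>0$ fixed.
\begin{enumerate}
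\item[(a)] If $r/(K2^K)\to\infty$, the power of this test tends to $\Phi(\delta/2-z_\alpha)$, the power of the normal-theory test with known variance.
\item[(b)] If $r/(K2^K)\to0$, every test that has level $\alpha$ for all sciences with $\tau_{1j}=\cdots=\tau_{Nj}=0$ has power at most $\alpha+o(1)$.
\end{enumerate}
\end{thm}

Thus, with fewer than order $K4^K$ units, the usual precision for $\tau_{ij}$ must come from assumptions, such as a bound on the outcomes or constancy of the effect across faces. Randomization alone does not provide it.

\section{An example} \label{sec:example}

Consider the interaction in a $2^2$ experiment, so that $m=4$ and $g_j(\z)=z_1z_2$. For $\ell$ of the units let the signed outcome be $-3$ under $\z=(1,1)$ and $1$ under the other three treatments. Let all outcomes of the remaining units be zero. Every unit has zero interaction.

Fix $\ell\ge2$ and let $N\to\infty$. With probability tending to $(3/4)^\ell$, none of the $\ell$ units receives $(1,1)$ and they fall in different blocks. On that event $\tbh=2\ell/N$, and Neyman's variance estimate is asymptotic to $4\ell/N^2$, so his statistic tends to $\sqrt\ell$. The Fisher randomization test based on $\tbh$, with all effects set to zero, has one-sided $p$-value tending to $2^{-\ell}$. For $\ell=5$ both tests reject at the 5\% level, on an event of limiting probability $0.237$.

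On the same event, $\ell$ block contrasts equal $1/2$ and the rest vanish. Hence
\[
p(0)=\P(E_1+\cdots+E_{\ell-1}\le3E_\ell)=(3/4)^{\ell-1}.
\]
This is within a factor $4/3$ of the smallest value that any valid $p$-value could be guaranteed to take on this event. The example also shows that the multiplier $m-1=3$ in \eqref{eq:p} cannot be reduced. A multiplier $\kappa<3$ would give $\{\kappa/(1+\kappa)\}^{\ell-1}$, which is less than $(3/4)^\ell$ for large $\ell$.

\section{Concluding Remarks} \label{sec:conclude}

A single factorial effect can be tested exactly without additivity, and the three modes of inference considered by DPR then lead to one procedure. It has a Fisherian guarantee, Neymanian length and the form of a Bayesian bootstrap.

Theorem \ref{thm:reflect} gives exact tests for other unit-level linear hypotheses $\sum_{\z}c(\z)Y_i(\z)\le0$, such as concavity of a dose response.
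\begin{enumerate}
\item[(i)] If treatment $\z$ is replicated $k(\z)n$ times, form $n$ random blocks of $m=\sum_{\z}k(\z)$ units and give each outcome the weight $c(\z)/k(\z)$. Lemma \ref{lem:blocks} holds with cyclic shifts within blocks.
\item[(ii)] If units are assigned independently with probabilities $\pi_i(\z)\ge1/m$, apply the theorem to $c(\z_i)Y_i^{\mathrm{obs}}/\pi_i(\z_i)$.
\end{enumerate}
In a factorial experiment, any prediction based on covariates alone may be subtracted from the outcomes first, since this leaves $H(t)$ unchanged.

There are three limitations. First, for heterogeneous effects the finite-sample guarantee concerns $\tau_{\max}$ and $\tau_{\min}$. The guarantee for the average is asymptotic, as Section \ref{sec:review} shows it must be, and we have not treated the median. Second, the protection is costly in small experiments. Since $\P(\Theta=-\infty\mid X)=(1-1/m)^{n-1}$, a finite one-sided 95\% limit with $m=4$ needs at least 12 blocks. For normal data the reflection moves the limit by roughly $m(2\log n/n)^{1/2}$ standard errors. Third, power, unlike validity, needs a condition on the tails. The sum of $m$ suitably dependent standard Cauchy variables can equal any constant of absolute value at most $m\log(m-1)/\pi$ (Puccetti, Rigo, Wang and Wang 2019). With Cauchy errors, no valid test can therefore detect an additive effect of size at most $(2/\pi)\log(m-1)$.

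\section*{Appendix}

Below, $C$ denotes an absolute constant that may change from line to line, and $\|\cdot\|$ applied to a vector is the Euclidean norm.

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Call a pair (treatment combination, number) a \emph{slot}. Complete randomization followed by random numbering is a uniformly random bijection between slots and units. For $s_1,\ldots,s_n\in\{-1,1\}^A$, transform a bijection as follows: for each unit of block $b$, multiply the levels of the factors in $A$ by $s_b$ and keep the unit's number. This is a free action of a finite group on the bijections.

Condition on the orbit. The members of each block $b$ and its face $F_b$ are then fixed. Relative to a fixed element of the orbit, the $s_b$ are independent and uniform. Since $X_b$ is a function of $s_b$, the $X_b$ are independent and uniform on lists of length $m$. As $s_b$ varies, each unit of the block receives each treatment in $F_b$ once. Hence the conditional mean of $X_b$ is $m^{-1}\sum_{i\in b}\tau_i(F_b)$.
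\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reflect}]
The case $n=1$ is trivial, and there is no rejection if the maximum is not positive. Condition on values of $b^*$ and $c>0$ that have positive probability. The conditioning event is
\[
\{X_{b^*}=c\}\cap\bigcap_{b<b^*}\{X_b<c\}\cap\bigcap_{b>b^*}\{X_b\le c\},
\]
so the $X_b$ with $b\ne b^*$ remain independent. The conditioning removes only the largest possible values of each. Therefore each still has mean at most zero, each remaining value still has probability at least $1/m$, and now $X_b\le c$. In the rest of the proof all probabilities are conditional.

Put $T_b=\max\{X_b,-(m-1)c\}$. We claim that $\E T_b\le0$. If $X_b$ has no possible value below $-(m-1)c$, then $T_b=X_b$ and the claim is clear. Otherwise $T_b=-(m-1)c$ with probability at least $1/m$, and $T_b\le c$ always, so that
\[
\E T_b\le-\frac{(m-1)c}{m}+\Big(1-\frac1m\Big)c=0.
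\]
The variables $\xi_b=1+T_b/\{(m-1)c\}$, $b\ne b^*$, thus satisfy the conditions of Lemma \ref{lem:VT}. Since $T_b\ge X_b$, we have, with probabilities taken over the exponential variables only,
\[
G(\xi)=\P\Big\{\sum_{b\ne b^*}E_bT_b\le(m-1)cE_0\Big\}\le\P\Big\{\sum_{b\ne b^*}E_bX_b\le(m-1)cE_0\Big\}=p_m(X).
\]
So $p_m(X)\le\alpha$ implies $G(\xi)\le\alpha$, which has conditional probability at most $\alpha$. Averaging over $(b^*,c)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} and Corollary \ref{cor:ci}]
Under $H(t)$, Lemma \ref{lem:blocks} shows that the $X_b-t$ conditionally satisfy the assumptions of Theorem \ref{thm:reflect}. This gives the first claim. If $L_\alpha>\tau_{\max}$ then $p(\tau_{\max})\le\alpha$, and $H(\tau_{\max})$ is always true. The claim for $U_\alpha$ follows by changing signs, and the corollary follows by a union bound.
\end{proof}

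The asymptotic results use the following deterministic approximation.

\medskip
\noindent\textbf{Lemma A.} \emph{For every $m\ge2$ and $x\ne0$,}
\[
\Big|p_m(x)-\Phi\Big(-\frac{\sum_bx_b}{\|x\|}\Big)\Big|\le C\lambda,\qquad\lambda=\frac{m\max_b|x_b|}{\|x\|}.
\]

\begin{proof}
We may assume $\lambda\le1$. If $c\le0$, then $p_m(x)=1$ and $-\sum_bx_b/\|x\|\ge\|x\|/\max_b|x_b|\ge1/\lambda$, which gives the bound. If $c>0$, the sum in \eqref{eq:p} has mean $\sum_bx_b-mc$ and variance $\|x\|^2+m(m-2)c^2$, and its coefficients are at most $\lambda\|x\|$ in absolute value. By the Berry--Esseen theorem its normal approximation has error at most $C\lambda$. Moreover $mc\le\lambda\|x\|$, and the variance lies between $\|x\|^2$ and $(1+\lambda^2)\|x\|^2$. Replacing the mean by $\sum_bx_b$ and the variance by $\|x\|^2$ therefore changes the normal probability by at most $C\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neyman}]
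Write $e_i(\z)=Y_i(\z)-\bar Y(\z)$ and $e_*=\max_{i,\z}|e_i(\z)|$. Let $i(b,\z)$ be the unit of block $b$ that receives $\z$. Then
\[
X_b=\bar\tau(F_b)+\frac2m\sum_{\z\in F_b}g_j(\z)\,e_{i(b,\z)}(\z).
\]
Each $e_{i(b,\z)}(\z)$ has mean zero and variance $(1-1/N)S^2(\z)$. Two different ones have covariance at most $S(\z)S(\z')/N$ in absolute value. Hence $Q=\sum_b(X_b-\tb)^2$ satisfies
\[
\E Q=n\omega^2+\frac{4N\sigma^2}{m^2}\{1+O(m/N)\}=n^2v^2\{1+o(1)\}.
\]
Condition \eqref{eq:lind} says that $e_*$ and $\max_F|\bar\tau(F)-\tb|$ are $o(nv)$.

The spectral gap of random transpositions (Diaconis and Shahshahani 1981) gives, for any function $Q$ of a uniform bijection of $N$ objects,
\[
\var(Q)\le\frac1{2N}\sum\E(Q'-Q)^2,
\]
where the sum is over pairs of slots and $Q'$ is the value after their units are exchanged. An exchange alters at most two of the $X_b$, each by at most $Ce_*$. Thus $|Q'-Q|$ is at most $Ce_*$ times the sum of $|X_b-\tb|+|X_b'-\tb|$ over the affected blocks. Each block is affected by at most $mN$ exchanges, and $X_b'$ has the same distribution as $X_b$. It follows that $\var(Q)\le Cme_*^2\,\E Q=o\{(\E Q)^2\}$, and so $Q=n^2v^2\{1+o_P(1)\}$. Also $\tbh-\tb=O_P(v)$, because $\var(\tbh)\le v^2$.

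Fix a real $u$, and take $t=\tbh-uv$ and $x_b=X_b-t$. Then $\sum_bx_b=nuv$, $\max_b|x_b|=o_P(nv)$, and
\[
\|x\|^2=Q-n(\tbh-\tb)^2+nu^2v^2=n^2v^2\{1+o_P(1)\}.
\]
By Lemma A, $p(\tbh-uv)\to\Phi(-u)$ in probability. Apply this with $u$ slightly above and slightly below $z_\alpha$. Since $p(t)$ is nondecreasing, the expansion of $L_\alpha$ follows. That of $U_\alpha$ follows by changing signs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
Pass to a subsequence along which $\var(\tbh)/v^2\to\kappa\in[0,1]$. If $\kappa=0$, use Chebyshev's inequality. Otherwise, $\tbh-\tb$ is a linear permutation statistic whose doubly centered coefficients are at most $4e_*/N=o(v)$. Hoeffding's (1951) theorem gives $(\tbh-\tb)/v\to N(0,\kappa)$ in distribution. In both cases the claim follows from Theorem \ref{thm:neyman}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Each unit is observed once. Given the assignment, the observed signed outcomes are therefore independent, with $n$ of them from each of the $m$ marginal distributions. Let $\mathcal H$ be the space of vectors $u=(u_a)$ of mean-zero functions $u_a\in L^2(f_a)$, with inner product
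\[
\langle u,u'\rangle=\frac1m\sum_a\int u_au_a'f_a .
\]
Let $u^*_a(y)=y-\int y'f_a(y')\,dy'$. Then $\|u^*\|=\sigma_0$ and $\langle s,u^*\rangle=\delta/2$. We use local asymptotic normality and Le Cam's third lemma as in van der Vaart (1998, Theorem 7.2 and Example 6.7).

(a) Under the marginals $f_a$, the $X_b$ are independent and identically distributed with mean zero and variance $4\sigma_0^2/m$. Hence $\max_b|X_b|/\|X\|\to0$ in probability. Also $\sum_bX_b/\|X\|$ differs by $o_P(1)$ from the sum of the $N$ observed values of $u^*$ divided by $\sigma_0\sqrt N$. By contiguity and the third lemma, under the alternative $\sum_bX_b/\|X\|$ tends in distribution to $N(\delta/(2\sigma_0),1)$. Lemma A gives the stated power.

(b) Let $V$ have distribution $P_0$, and let $w$ be a bounded function on the hyperplane with $\E w(V)=0$. Generate the signed outcomes of each unit on each face independently from $(1+w/\sqrt N)\,dP_0$. Every science so generated has all $\tau_i(F)=0$, so the tests have level $\alpha+o(1)$ under this mixture. Its marginal densities are $f_a(1+w_a/\sqrt N)$, where $w_a(y)=\E\{w(V)\mid V_a=y\}$.

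Write $\tilde w=(w_a)\in\mathcal H$. Under the mixture, the log likelihood ratio of the alternative to the mixture is asymptotically normal with variance $\|s-\tilde w\|^2$ and mean $-\|s-\tilde w\|^2/2$. By the Neyman--Pearson lemma, the upper limit of the power is at most $\Phi(\|s-\tilde w\|-z_\alpha)$.

The vectors $\tilde w$ form a linear space $\mathcal T$. We show that its orthogonal complement is spanned by $u^*$. It will follow that $\inf_w\|s-\tilde w\|=\langle s,u^*\rangle/\|u^*\|=\delta/(2\sigma_0)$, which proves (b).

Since $m\langle u,\tilde w\rangle=\E\{w(V)\sum_au_a(V_a)\}$, a vector $u$ is orthogonal to $\mathcal T$ exactly when $\sum_au_a(V_a)=0$ almost surely. This holds for $u^*$. Conversely, suppose it holds for $u$. By regularity, the identity holds almost everywhere on the hyperplane. Take any two positions, labelled 1 and 2. Use a third to satisfy the constraint, and fix the remaining coordinates at suitable values. By Fubini's theorem there is a measurable function $\psi$ with
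\[
u_1(x)+u_2(y)=\psi(x+y)\quad\mbox{for almost all }(x,y).
\]
For every real $h$, it follows that $u_1(x+h)-u_1(x)=u_2(y+h)-u_2(y)$ for almost all $(x,y)$. Both sides therefore equal a constant $\beta(h)$ almost everywhere. The function $\beta$ is additive and measurable, so $\beta(h)=\beta_0h$. Then $u_1(x)-\beta_0x$ is invariant almost everywhere under every translation, and hence is constant almost everywhere. The same holds for $u_2$. Thus all the $u_a$ are affine with a common slope. Since they have mean zero, $u$ is a multiple of $u^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:additive}]
Subtracting $\mu$ from the outcomes changes neither the $X_b$ nor the class of null sciences, so take $\mu=0$. Let $f$ be the error density. Draw $m/2$ independent errors for the positions with $g_j=1$. For the other $m/2$ positions, draw a conditionally independent copy of this vector given its sum, and attach negative signs. The resulting vector sums to zero, and its marginals are those of the signed errors. Its density on the hyperplane is proportional to the product of the $m$ values of $f$ divided by the density of the common sum, and so is positive. It therefore defines a regular $P_0$. Finite Fisher information makes the shift by $\delta/(2\sqrt N)$ a local alternative with $s_a=-(\delta/2)f_a'/f_a$, and $\int y\,s_af_a=\delta/2$.
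\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
\emph{Level.} Condition on the pilot units and their treatments. For any sequence of draws that exhausts no group, the selected units form a uniformly random ordered sample from the other units. On the event that no group is exhausted, the procedure therefore has the same distribution as an ideal experiment in which such a sample is chosen first and then given independent uniform treatments. In the ideal experiment, given the sample, the recorded values are independent and uniform on lists of length $J$. Their means are $\tau_{ij}/2\le0$, because $\sum_{\z}d(\z)=0$. Theorem \ref{thm:reflect} now bounds the rejection probability by $\alpha$.

For the rest of the proof put $\eta=\delta/(2\sqrt N)$, and write $g_j(\z)\mu(\z)=\nu(\z)+\eta$, where $\sum_{\z}\nu(\z)=0$. Given the assignment, the observed signed outcomes are independent, with distribution $N(\nu(\z)+\eta,1)$ in group $\z$.

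(a) Write $r=wK2^K$ with $w\to\infty$. Then $\log N\le3K+\log w$, so $J\log N=o(r)$. By Bernstein's inequality, the probability that some group is exhausted is at most $J\exp(-r^{1/3}/C)\to0$. We may thus work in the ideal experiment.

We have $d(\z)=\nu(\z)+\zeta(\z)-\bar\zeta$, where the $\zeta(\z)$ are independent $N(0,1/r_0)$ and $\bar\zeta$ is their average. Since $J\le r$ eventually, $\max_{\z}|\zeta(\z)-\bar\zeta|=o_P(1)$. Given the pilot sample, the recorded values $x_l$ are independent and identically distributed. Each is the sum of $\eta$, a standard normal variable, and an independent term that has mean zero and is uniformly $o_P(1)$. As $n'/N\to1$,
\[
\frac{\sum_lx_l}{\|x\|}\to N(\delta/2,1)\ \mbox{in distribution},\qquad
\frac{J\max_l|x_l|}{\|x\|}=O_P\Big\{\Big(\frac{J\log N}{r}\Big)^{1/2}\Big\}=o_P(1).
\]
Lemma A gives the stated power.

(b) We construct a random vector $V\in\mathbb R^J$ whose coordinates sum to zero, such that $N$ independent observations from its marginals are within total variation distance $o(1)$ of a sample from $N(\eta,1)$. Taking the signed outcomes of the units to be independent copies of $\nu+V$ then gives a mixture of null sciences under which the data have, asymptotically, their distribution under the alternative. This proves the claim.

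Let $q$ be the largest power of two not exceeding $N^{1/5}$. Since $N\le KJ^2$ eventually, $q$ divides $J$. Let $\phi$ be the standard normal density, and define
\[
1-\Phi(h)=\frac1q,\qquad u(x)=1\{x>h\}-\frac1q,\qquad\theta=\frac{\eta}{\phi(h)}.
\]
Then $h$ is of exact order $(\log N)^{1/2}$. Mills' inequality $\phi(h)\ge h/q$ gives $\theta\le\eta q/h$, so $\theta q\le1$ for large $N$.

Let $(W_1,\ldots,W_q)$ be standard normal with common correlation $-\rho$, where $\rho=1/(q-1)$. Its coordinates sum to zero. Reweight its distribution by $1-\theta\sum_ku(W_k)$, which is nonnegative and has mean one. After reweighting, each coordinate has density $\phi(x)$ times
\[
1-\theta u(x)-\theta(q-1)\,\E\{u(W_2)\mid W_1=x\}.
\]
The conditional expectation multiplies the Hermite component of $u$ of degree $k$ by $(-\rho)^k$. The component of degree zero vanishes, and that of degree one is $\phi(h)x$. The last display therefore equals $1-\theta u(x)+\eta x+R(x)$, where, in the norm of $L^2(\phi)$,
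\[
\|R\|\le\theta(q-1)\rho^2\|u\|\le\frac{\eta q}{h}\cdot\frac{q^{-1/2}}{q-1}=o(\eta).
\]

Define $\epsilon$ by $\epsilon/(1-\epsilon)=\theta/q$, so that $\epsilon\le\eta/h$. With probability $1-\epsilon$, let $V$ consist of $J/q$ independent copies of the reweighted vector. With probability $\epsilon$, choose one coordinate uniformly, draw the other $J-1$ independently from the tail density $q\,1\{x>h\}\phi(x)=\{1+qu(x)\}\phi(x)$, and set the chosen coordinate equal to minus their sum. In both cases the coordinates of $V$ sum to zero.

Each marginal of $V$ is within total variation distance $\epsilon/J$ of the distribution with density $\phi(1+\chi)$, where
\[
1+\chi=(1-\epsilon)(1-\theta u+\eta x+R)+\epsilon(1+qu)=1+(1-\epsilon)(\eta x+R).
\]
Over $N$ observations these distances total at most
\[
\frac{N\epsilon}{J}\le\frac{r\eta}{h}=\frac{\delta}{2h}\Big(\frac rJ\Big)^{1/2}\longrightarrow0,
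\]
because $h^2$ is at least a constant multiple of $K$ and $r=o(KJ)$.

Finally, $\chi/\eta\to x$ in $L^2(\phi)$, and $|(1+\chi)^{1/2}-1-\chi/2|\le\min(|\chi|,\chi^2)$. By uniform integrability, $(1+\chi)^{1/2}=1+\eta x/2+o(\eta)$ in $L^2(\phi)$. The square root of the density of $N(\eta,1)$ relative to $\phi$ has the same expansion. The squared Hellinger distance between the two distributions is therefore $o(\eta^2)=o(1/N)$, and the total variation distance between their $N$-fold products tends to zero.
\end{proof}

\section*{References}
\small
\begin{description}

\item Anderson, M. J. and ter Braak, C. J. F. (2003), ``Permutation Tests for Multi-factorial Analysis of Variance,'' \emph{Journal of Statistical Computation and Simulation}, 73, 85--113.

\item Athey, S., Eckles, D. and Imbens, G. W. (2018), ``Exact $p$-Values for Network Interference,'' \emph{Journal of the American Statistical Association}, 113, 230--240.

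\item Bahadur, R. R. and Savage, L. J. (1956), ``The Nonexistence of Certain Statistical Procedures in Nonparametric Problems,'' \emph{Annals of Mathematical Statistics}, 27, 1115--1122.

\item Basse, G. W., Feller, A. and Toulis, P. (2019), ``Randomization Tests of Causal Effects under Interference,'' \emph{Biometrika}, 106, 487--494.

\item Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023), ``Randomisation Inference beyond the Sharp Null: Bounded Null Hypotheses and Quantiles of Individual Treatment Effects,'' \emph{Journal of the Royal Statistical Society, Series B}, 85, 1471--1491.

\item Dasgupta, T., Pillai, N. S. and Rubin, D. B. (2012), ``Causal Inference from $2^k$ Factorial Designs Using the Potential Outcomes Model,'' arXiv:1211.2481.

\item Diaconis, P. and Shahshahani, M. (1981), ``Generating a Random Permutation with Random Transpositions,'' \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 57, 159--179.

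\item Ding, P. (2017), ``A Paradox from Randomization-Based Causal Inference,'' \emph{Statistical Science}, 32, 331--345.

\item Ding, P. and Dasgupta, T. (2018), ``A Randomization-Based Perspective on Analysis of Variance: A Test Statistic Robust to Treatment Effect Heterogeneity,'' \emph{Biometrika}, 105, 45--56.

\item Edgington, E. S. (1995), \emph{Randomization Tests}, 3rd ed., New York: Marcel Dekker.

\item Embrechts, P. and Puccetti, G. (2006), ``Bounds for Functions of Dependent Risks,'' \emph{Finance and Stochastics}, 10, 341--352.

\item Fisher, R. A. (1935), \emph{The Design of Experiments}, Edinburgh: Oliver and Boyd.

\item Freidling, T. (2026), ``Randomization Inference with Concentration Inequalities,'' arXiv:2609.18586.

\item Gaffke, N. (2005), ``Three Test Statistics for a Nonparametric One-Sided Hypothesis on the Mean of a Nonnegative Variable,'' \emph{Mathematical Methods of Statistics}, 14, 451--467.

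\item Hoeffding, W. (1951), ``A Combinatorial Central Limit Theorem,'' \emph{Annals of Mathematical Statistics}, 22, 558--566.

\item Li, X. and Ding, P. (2017), ``General Forms of Finite Population Central Limit Theorems with Applications to Causal Inference,'' \emph{Journal of the American Statistical Association}, 112, 1759--1769.

\item Loughin, T. M. and Noble, W. (1997), ``A Permutation Test for Effects in an Unreplicated Factorial Design,'' \emph{Technometrics}, 39, 180--190.

\item Puccetti, G., Rigo, P., Wang, B. and Wang, R. (2019), ``Centers of Probability Measures without the Mean,'' \emph{Journal of Theoretical Probability}, 32, 1482--1501.

\item Rigdon, J. and Hudgens, M. G. (2015), ``Randomization Inference for Treatment Effects on a Binary Outcome,'' \emph{Statistics in Medicine}, 34, 924--935.

\item Rubin, D. B. (1981), ``The Bayesian Bootstrap,'' \emph{Annals of Statistics}, 9, 130--134.

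\item Salmaso, L. (2003), ``Synchronized Permutation Tests in $2^k$ Factorial Designs,'' \emph{Communications in Statistics: Theory and Methods}, 32, 1419--1437.

\item Sandoval, R. J., Balakrishnan, S., Feller, A., Jordan, M. I. and Waudby-Smith, I. (2026), ``On Nonasymptotic Confidence Intervals for Treatment Effects in Randomized Experiments,'' arXiv:2601.11744.

\item Shi, L. and Ding, P. (2022), ``Berry--Esseen Bounds for Design-Based Causal Inference with Possibly Diverging Treatment Levels and Varying Group Sizes,'' arXiv:2209.12345.

\item van der Vaart, A. W. (1998), \emph{Asymptotic Statistics}, Cambridge: Cambridge University Press.

\item Vlassis, N. and Thomas, P. S. (2026), ``An Exact Distribution-Free Test for Means of Nonnegative Random Variables,'' arXiv:2607.08415.

\item Wu, J. and Ding, P. (2021), ``Randomization Tests for Weak Null Hypotheses in Randomized Experiments,'' \emph{Journal of the American Statistical Association}, 116, 1898--1913.

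\end{description}

\end{document}
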